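\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theo}{Theorem}

\title{Slice genus and generic radial projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Moussard, the slice genus of an algebraically split link is the least genus of a marked normal singular complex in $S^3$ that spans the link and has neither clasps nor borromean triple points. We give a short proof, which uses no Morse theory and no normal form for surfaces in the $4$--ball. The sheets of a generic radial projection of a slice surface are ordered by their depth, and this order rules out both kinds of singularities. Conversely, a depth function is recovered from the marking by a partition of unity. One more local formula shows that the $T$--genus bounds the slice genus and the balanced $4$--dimensional clasp number from above.
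\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The search for descriptions of slice knots that stay within dimension three goes back to Fox \cite{Fox}. One such description is due to Kawauchi, Shibuya and Suzuki \cite{KSS}: a knot is slice precisely when it spans a singular disk free of clasps and of borromean triple points. Moussard \cite{Mou} extended it to arbitrary genus and to algebraically split links. The longer half of the proof in \cite{Mou} consists in projecting a slice surface to $S^3$. The critical points of the radius are ordered by index, the surface is put in a normal form made of lower disks, bands and upper disks, and each line of double points is followed through the upper disks, with three cases according to the number of its branch points.

We show that none of this preparation is needed, because \emph{every} generic radial projection has the required properties. Along a line of double points, the two sheets never have the same depth in the ball, so one of them remains the shallower. Only that sheet can reach the boundary, hence there is no clasp. A borromean triple point would give three depths with $h_1<h_2<h_3<h_1$, hence there is none. The only input beyond elementary differential topology is Whitney's general position theorem. It holds for all maps of surfaces to $S^3$ and gives no information on clasps or markings.

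For the converse we follow \cite{Mou} in pushing the singular surface radially into the ball. We write down a depth in each local model and take an average. With one additional formula, the same construction applies in the presence of borromean triple points. It then gives two further results of \cite{Mou}, namely that the $T$--genus is at least the balanced $4$--dimensional clasp number and at least the slice genus. The latter inequality is due to Murakami and Sugishita \cite{MS} for knots; for links, our proof avoids the cobordisms to borromean links and the $\Delta$--moves used in \cite{Mou}. We do not revisit the results of \cite{Mou} on $\Delta$--distance, ribbon invariants, or Arf and Milnor invariants.

Ordering sheets by the forgotten coordinate is the classical idea behind broken surface diagrams \cite{CSbook}. Criteria for lifting a generic surface to dimension four were given by Giller \cite{Giller} and by Carter and Saito \cite{CS}; see Ben-Hadar \cite{BH} for a formulation in terms of cyclic height relations at triple points. Generic projections of slice surfaces also appear in recent work of Krushkal \cite{Kru}, where the projection is parallel to the boundary and sends the knot to a planar diagram. The point of this note is that, for the radial projection, the crossing information is exactly a marking of a surface without clasps.

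\vspace{1ex}

\noindent\textbf{Conventions.}
Maps are smooth. Surfaces are compact and oriented, and may be disconnected. An immersion $F\to B^4$ is \emph{proper} if it is transverse to $S^3$ and the preimage of $S^3$ is $\partial F$. We identify $S^3\times[0,\infty)$ with $B^4\setminus\{0\}$ by $(p,t)\mapsto e^{-t}p$. A map to $B^4\setminus\{0\}$ is thus a pair $(f,h)$, where $f$ is its \emph{radial projection} and $h\geq0$ is its \emph{depth}.

\section{Definitions and main statements}

We recall the notions used in \cite{Mou}, with coordinates in place of pictures. A map $f:F\to S^3$ from a surface is a \emph{normal singular surface} if each point of $f(F)$ is the center of a coordinate cube $U=(-1,1)^3$ such that $f:f^{-1}(U)\to U$ is one of the following models:
\begin{itemize}
 \item[(a)] the inclusion of one, two or three of the \emph{sheets} $P_j=\{x_j=0\}$,
 \item[(b)] the inclusion of the half-sheet $\{x_1=0,\ x_3\geq0\}$, alone or together with $P_2$,
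 \item[(c)] the Whitney umbrella $(u,v)\mapsto(u,uv,v^2)$, where $|u|,|v|<1$.
\end{itemize}
The center is a \emph{triple point} in model (a) with three sheets. It is a \emph{branch point} in model (c), which is the smooth form of the cone on a figure eight curve; there, $f$ identifies $(0,-v)$ with $(0,v)$ and nothing else.

The models show that
\[ D=\{(x,y)\in F\times F \mid x\neq y,\ f(x)=f(y)\} \]
is a $1$--manifold. When $(x,y)$ runs through a component of $D$, the point $f(x)$ traces a \emph{line of double points}, and $x$ and $y$ trace the two \emph{preimages} of this line. A line which is not closed has two ends. Each of them is either a branch point or a point where exactly one of the preimages reaches $\partial F$. The line is a \emph{clasp} if both preimages reach $\partial F$. If only one does, it is called the \emph{$b$--line} and the other one the \emph{$i$--line}. For each line neither of whose preimages reaches $\partial F$, a \emph{marking} decides which preimage is the $b$--line and which is the $i$--line. A triple point is \emph{borromean} if a $b$--line crosses an $i$--line at each of its three preimages.

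Suppose that $f$ is marked and has no clasp. For $(x,y)\in D$, write $x\prec y$ if the first coordinate traces the $b$--line on the component of $(x,y)$. Then:
\begin{itemize}
 \item[(M1)] for $(x,y)\in D$, exactly one of $x\prec y$ and $y\prec x$ holds, and which one holds is locally constant on $D$;
 \item[(M2)] if $(x,y)\in D$ and $x\in\partial F$, then $x\prec y$.
\end{itemize}
Conversely, on any normal singular surface, a relation satisfying (M1) names a $b$--line and an $i$--line over each line of double points, and (M2) says that no $i$--line reaches $\partial F$. So \emph{a marked normal singular surface without clasps is the same thing as a normal singular surface with a relation satisfying \textup{(M1)} and \textup{(M2)}}. In these terms, a triple point is borromean when each of its preimages precedes one of the other two and follows the remaining one, that is, when they form a cycle
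\[ p_1\prec p_2\prec p_3\prec p_1. \]
Otherwise, the three preimages are totally ordered by $\prec$.

Let $L=L_1\sqcup\dots\sqcup L_n$ be a link. A \emph{complex for $L$} is a map from a disjoint union $F=F_1\sqcup\dots\sqcup F_n$ of connected surfaces which identifies $\partial F_j$ with $L_j$ for each $j$. Its \emph{genus} is $\sum_j g(F_j)$. It is \emph{slice} if it is a proper embedding in $B^4$. We consider three invariants:
\begin{itemize}
 \item the \emph{slice genus} $g_s(L)$, the least genus of a slice complex for $L$;
 \item the \emph{$T$--genus} $T_s(L)$, the least number of borromean triple points of a marked normal singular complex of disks for $L$ without clasps;
 \item the \emph{balanced $4$--dimensional clasp number} $c_4^b(L)$, the least $k$ such that $L$ bounds a complex of disks properly immersed in $B^4$ whose multiple points are $k$ positive and $k$ negative transverse double points.
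\end{itemize}
They are finite when $L$ is \emph{algebraically split}, meaning that all its pairwise linking numbers vanish \cite[Section~2]{Mou}. The proofs below do not use this fact; with $\min\varnothing=\infty$, they apply to all links.

Our main purpose is to prove the following result, which is \cite[Corollary~3.5]{Mou}.

\begin{theo}[Corollary~\ref{corMain}]
Let $L$ be an algebraically split link. Among the marked normal singular complexes for $L$ having neither clasps nor borromean triple points, the least genus is $g_s(L)$.
\end{theo}

We also recover \cite[Corollaries~3.2 and~3.10]{Mou}.

\begin{theo}[Corollary~\ref{corBounds}]
If $L$ is an algebraically split link, then $c_4^b(L)$ and $g_s(L)$ are both at most $T_s(L)$.
\end{theo}

Daemi and Scaduto \cite{DS} proved that a generically immersed disk in $B^4$ bounded by the knot $\sharp^n7_4$ has at least $g_s(\sharp^n7_4)+n/5$ positive double points. As observed in \cite{Mou}, the bound on $c_4^b$ therefore shows that $T_s-g_s$ is unbounded on knots.

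\section{Lifts and projections}

This section contains the whole proof of the first theorem. We begin by lifting singular surfaces to the $4$--ball.

\begin{proposition} \label{propLift}
A marked normal singular surface $f:F\to S^3$ having neither clasps nor borromean triple points is the radial projection of a proper embedding $F\to B^4$.
\end{proposition}
\begin{proof}
Choose one model cube $U$ around each point of $f(F)$, and define $h_U:f^{-1}(U)\to[0,\infty)$ as follows.
\begin{itemize}
 \item[(a)] The sheets are totally ordered by $\prec$. Give the first one depth $1$, the second (if any) depth $2$ and the third (if any) depth $3$.
 \item[(b)] Give the half-sheet depth $x_3$, and the full sheet (if any) depth $1$.
 \item[(c)] Changing the signs of $v$ and $x_2$ if necessary, we have $(0,-v)\prec(0,v)$ for $v>0$. Take the depth $1+v$.
\end{itemize}
By (M1) and (M2), each function $h=h_U$ has the following properties on its domain:
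\begin{itemize}
 \item[(1)] $h(x)<h(y)$ whenever $x\prec y$;
 \item[(2)] $h$ vanishes exactly on $\partial F$, where its inward derivative is positive.
\end{itemize}
Cover $S^3$ by finitely many of the cubes and by $S^3\setminus f(F)$. Take a subordinate partition of unity $(\rho_U)$ on $S^3$ and set
\[ h=\sum_U(\rho_U\circ f)\,h_U. \]
Two points with the same image under $f$ receive the same weights, so $h$ satisfies (1). It is positive off $\partial F$. On $\partial F$ all the $h_U$ vanish, so that $h=0$ and $dh=\sum_U(\rho_U\circ f)\,dh_U$ there. Hence $h$ satisfies (2).

The map $(f,h)$ is injective by (1). A branch point lies in no cube but its own, so $h=1+v$ near its preimage, and $(f,h)$ is an immersion there. Elsewhere $f$ is already an immersion. Thus $(f,h)$ is an embedding, and it is proper by (2).
\end{proof}

In the other direction, we use the classical description of generic maps \cite{Wh43,Wh44}; see also \cite[Chapters~III and~VII]{GG}.

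\begin{theorem}[Whitney] \label{thWhitney}
If $F$ is a closed surface, the normal singular surfaces are dense in $C^\infty(F,S^3)$.
\end{theorem}

The same then holds when $F$ has a boundary. Indeed, extend the given map to the double of $F$ and make it normal singular there. Move $F$ slightly inside its double so that $\partial F$ avoids the preimages of the triple and branch points and is transverse to the preimages of the lines of double points. Slide the finitely many crossing points slightly along these curves, so that no two have the same image. The restriction to $F$ then has model (b) along the image of $\partial F$, and model (a) or (c) elsewhere.

\begin{theorem} \label{thProjection}
After an isotopy fixing the boundary, any proper embedding of a surface $F$ in $B^4$ projects radially to a normal singular surface which has no clasp and can be marked so that no triple point is borromean.
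\end{theorem}
\begin{proof}
Push the surface off the center and write the embedding as $(f_0,h)$. By general position, there is a $C^1$--small homotopy $(f_s)_{0\leq s\leq1}$ from $f_0$ to a normal singular surface. Embeddings form a $C^1$--open set and $h$ is unchanged, so the maps $(f_s,h)$ are proper embeddings. Extend the isotopy $f_s|_{\partial F}$ to an ambient isotopy $\psi_s$ of $S^3$ and replace $f_s$ by $\psi_s^{-1}\circ f_s$. The boundary is now fixed, and $f=f_1$ is still normal singular.

For $(x,y)\in D$, define
\[ x\prec y\quad\Longleftrightarrow\quad h(x)<h(y). \]
Since $(f,h)$ is injective, the continuous function $h(y)-h(x)$ has no zero on $D$. This gives (M1). It also gives (M2), because $h\geq0$ and $h$ vanishes on $\partial F$. So $f$ is marked and has no clasp. Strict inequalities between real numbers cannot form a cycle, so no triple point is borromean.
\end{proof}

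\begin{corollary} \label{corMain}
Let $L$ be an algebraically split link. Among the marked normal singular complexes for $L$ having neither clasps nor borromean triple points, the least genus is $g_s(L)$.
\end{corollary}
\begin{proof}
Proposition~\ref{propLift} turns such a complex into a slice complex, and Theorem~\ref{thProjection} does the opposite. Neither changes the surface $F$ or the map on $\partial F$.
\end{proof}

Nothing above requires the components of $F$ to have connected boundary. The argument therefore also proves the characterization of the colored slice genus given in \cite[Section~7]{Mou}.

\section{$T$--genus and $4$--dimensional clasp number}

Near a borromean triple point, no function satisfies condition (1). The failure can however be confined to a short segment.

\begin{proposition} \label{propBorromean}
A marked normal singular surface $f:F\to S^3$ without clasps which has $k$ borromean triple points is the radial projection of a proper immersion whose multiple points are $k$ positive and $k$ negative transverse double points.
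\end{proposition}
\begin{proof}
Take disjoint model cubes around the borromean triple points. In each of them, number the coordinates so that $P_1\prec P_2\prec P_3\prec P_1$, and define the depth to be
\[ 1\ \text{ on }P_1,\qquad 2\ \text{ on }P_2,\qquad \varphi(x_2)=\frac{3}{1+8x_2^2}\ \text{ on }P_3. \]
Condition (1) holds over $P_1\cap P_2$, and also over $P_2\cap P_3$, where $\varphi=3$. Over $P_3\cap P_1$, which is the $x_2$--axis, it reads $\varphi(x_2)<1$. It thus holds outside the segment
\[ \sigma=\{(0,x_2,0)\mid |x_2|\leq\tfrac12\}. \]
Around all other points, take the cubes and depths from the proof of Proposition~\ref{propLift}, and delete the $k$ segments $\sigma$ from those cubes. Define $h$ by a partition of unity as before. The same argument shows that $(f,h)$ is a proper immersion with no multiple point outside the segments. Over a neighborhood of each segment, $h$ is given by the displayed formulas.

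Over the midpoint of $\sigma$ the three depths are distinct. So the multiple points over $\sigma$ are the two double points given by $\varphi(x_2)=1$, which lie over its endpoints. In the coordinates $(x_1,x_2,x_3,t)$, the lifts of $P_1$ and $P_3$ have tangent frames $(e_2,e_3)$ and $(e_1,e_2+\varphi'(x_2)e_4)$. The determinant of these four vectors is $\varphi'(x_2)$, and $\varphi'(\pm\frac12)=\mp\frac83$. Hence the two double points are transverse and have opposite signs.
\end{proof}

\begin{corollary} \label{corBounds}
If $L$ is an algebraically split link, then $c_4^b(L)$ and $g_s(L)$ are both at most $T_s(L)$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{propBorromean} to a complex of disks with $k=T_s(L)$ borromean triple points. This gives $c_4^b(L)\leq k$.

We now remove the double points by the usual tubing, as is done for knots in \cite[Lemma~3.3]{Mou}. Over each segment $\sigma$, the lift of $P_3$ contains an arc which joins the two double points and meets no other multiple point. Delete from the lift of $P_1$ a small disk around each end of this arc, and glue in the tube formed by the small circles normal to the lift of $P_3$ along the arc. The orientation extends over the tube because the signs are opposite. Both feet of the tube lie on the sheet $P_1$, so one component of $F$ gains a handle and no two components are joined. The $k$ arcs are disjoint, and we obtain a slice complex of genus $k$ for $L$.
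\end{proof}

\begin{thebibliography}{KSS83}

\bibitem[BH16]{BH}
D.~Ben-Hadar, \emph{The lifting problem is NP complete}, arXiv:1605.08460.

\bibitem[CS98a]{CSbook}
J.~S. Carter and M.~Saito, \emph{Knotted surfaces and their diagrams}, Mathematical Surveys and Monographs, vol.~55, American Mathematical Society, 1998.

\bibitem[CS98b]{CS}
J.~S. Carter and M.~Saito, \emph{Surfaces in $3$--space that do not lift to embeddings in $4$--space}, Banach Center Publ. \textbf{42} (1998), 29--47.

\bibitem[DS20]{DS}
A.~Daemi and C.~Scaduto, \emph{Chern--Simons functional, singular instantons, and the four-dimensional clasp number}, arXiv:2007.13160.

\bibitem[Fox73]{Fox}
R.~H. Fox, \emph{Characterizations of slices and ribbons}, Osaka J. Math. \textbf{10} (1973), 69--76.

\bibitem[Gil82]{Giller}
C.~A. Giller, \emph{Towards a classical knot theory for surfaces in $\mathbf{R}^4$}, Illinois J. Math. \textbf{26} (1982), 591--631.

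\bibitem[GG73]{GG}
M.~Golubitsky and V.~Guillemin, \emph{Stable mappings and their singularities}, Graduate Texts in Mathematics, vol.~14, Springer, 1973.

\bibitem[KSS83]{KSS}
A.~Kawauchi, T.~Shibuya and S.~Suzuki, \emph{Descriptions on surfaces in four-space, II. Singularities and cross-sectional links}, Math. Sem. Notes Kobe Univ. \textbf{11} (1983), 31--69.

\bibitem[Kru26]{Kru}
V.~Krushkal, \emph{Surface projections and the Milnor conjecture}, arXiv:2612.49896.

\bibitem[Mou21]{Mou}
D.~Moussard, \emph{Slice genus, $T$--genus and $4$--dimensional clasp number}, arXiv:2101.01553.

\bibitem[MS84]{MS}
H.~Murakami and K.~Sugishita, \emph{Triple points and knot cobordism}, Kobe J. Math. \textbf{1} (1984), 1--16.

\bibitem[Whi43]{Wh43}
H.~Whitney, \emph{The general type of singularity of a set of $2n-1$ smooth functions of $n$ variables}, Duke Math. J. \textbf{10} (1943), 161--172.

\bibitem[Whi44]{Wh44}
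H.~Whitney, \emph{The singularities of a smooth $n$--manifold in $(2n-1)$--space}, Ann. of Math. (2) \textbf{45} (1944), 247--293.

\end{thebibliography}

\end{document}
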